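\documentclass[prl,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Resonant Path Rates for Recursive Production in a Random Catalytic Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A protocell of $k$ mutually catalyzing species, connected at random with path rate $\rho=bk^{-\alpha}$, is analyzed for large $k$. Recursive states are defined as attractors of the error-free rate equation, stationary or not. Those with fewer species than an explicit power of $k$ are proved to be absent unless $1/\alpha$ is an integer $d$. At each such resonance every member of a recursive state has exactly $d$ catalysts in it, and the number of these sets of species is Poisson, with a positive mean given as a sum over graphs. The fraction of recursive networks therefore rises and falls repeatedly with $\rho$. The states withstand replication errors for a number of divisions exponential in the cell size. For rare errors, the number distribution of a peripheral species is derived exactly, and its tail is exponential rather than log-normal.
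\end{abstract}

\maketitle

A dividing cell has to hand on a chemical composition that can make itself again. Before there were genes, this task fell to the network of catalytic reactions \cite{Eigen,Dyson}. The network had to perform it in the presence of parasites, molecules that are replicated but give nothing back.

How likely is a randomly assembled network to contain a composition that is restored after every small disturbance? How does this chance depend on the density of catalytic paths, and what do such compositions look like?

Kaneko \cite{Kaneko} studied these questions by simulating a protocell with a few hundred species. He found fast switching, recursive production, and itinerancy between the two. Recursive networks became more common as the path rate was lowered, until the network was too sparse to grow. He also argued heuristically that peripheral species are log-normally distributed. Later work on this and related models \cite{Review,Furusawa,Kamimura}, and work on the permanence of random networks \cite{Happel}, has relied mainly on simulation. Analytical results address other questions, such as the existence of an autocatalytic set \cite{Mossel}, which is monotone in the path rate, or the coexistence of extensively many self-regulated replicators \cite{Opper}. The closest rigorous results come from random games. Hart, Rinott and Weiss \cite{Hart} proved a Poisson law for two-point evolutionarily stable strategies with continuous payoffs. Collevecchio {\it et al.} \cite{Collevecchio} found Nash equilibria on cycles in random two-player games with $0$--$1$ payoffs. Those equilibria allow ties with unused strategies, and ties are what will destroy recursiveness below.

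Here we determine which power-law path rates allow recursive production in a large network, and with what limiting probability. We classify the states that occur, prove that they are inherited under replication errors, and finally compute the fluctuations of their peripheral species.

We use the model of Ref.~\cite{Kaneko}. If species $i$ catalyzes species $j\ne i$, the reaction $[i]+[j]\to[i]+2[j]$ proceeds at a rate proportional to an activity $c_i\in(0,1]$. The activities may be arbitrary. Two network ensembles are treated together. In the first, each path $i\to j$ is present independently with probability $\rho$. In the second, mutual pairs are forbidden: each pair independently carries $i\to j$, $j\to i$, or no path, with probabilities $\rho,\rho,1-2\rho$. With probability $\mu$, a new molecule is replaced by one of the other $k-1$ species, chosen uniformly. When the cell holds $N$ molecules, a random half of them forms the daughter that we follow.

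Put $A_{ji}=1$ if $i$ catalyzes $j$, and $A_{ji}=0$ otherwise. For $N\to\infty$ and $\mu=0$, the fractions $x_j$ obey
\begin{equation}
\dot x_j=x_j(f_j-\phi),\qquad f_j=\sum_iA_{ji}c_ix_i ,
\label{rate}
\end{equation}
with $\phi=\sum_jx_jf_j$. A {\it recursive state} is a compact, invariant, asymptotically stable set $K$ of Eq.~(\ref{rate}) on which $\phi>0$ and the species present form a fixed set $S$. It may be a fixed point, a cycle or a chaotic attractor. We call $S$ a {\it recursive set}, and the other species {\it outsiders}. The map $x_i\mapsto c_ix_i/\sum_lc_lx_l$ carries the orbits to those with all $c_i=1$ \cite{HS}, so the recursive sets depend on the network alone.

Let ${\cal R}_d$ be the class of directed graphs $H$, up to isomorphism, in which every species has exactly $d$ catalysts and which, taken in isolation, have a recursive state containing all their species. In the second ensemble, graphs with mutual pairs are omitted. Let $k\to\infty$ with
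\[
\rho=bk^{-\alpha},\qquad d=\lfloor1/\alpha\rfloor,\qquad \gamma=\alpha-\frac{1-\alpha}{d}>0,
\]
where $b>0$ and $0<\alpha\le1$ are fixed. We count recursive sets of at most $M$ species, for any $M\to\infty$ with $M=o(k^\gamma)$. ``Typically'' means with probability tending to one. The main result has three parts.

(A) {\it If $1/\alpha$ is not an integer, there is typically no such recursive set.}

(B) {\it If $\alpha=1/d$, put $a=b^d$. Typically these recursive sets are disjoint, each spans a graph in ${\cal R}_d$, and no outsider has $d$ or more catalysts in one of them. The numbers of sets of the different types $H$ converge to independent Poisson variables with means}
\begin{equation}
\lambda_H=\frac{a^m}{|{\rm Aut}\,H|}\exp\Big[-a\binom md\Big],
\label{lambda}
\end{equation}
{\it where $m$ is the number of species of $H$. Their total converges to a Poisson variable with mean $\Lambda_d(a)=\sum_{H\in{\cal R}_d}\lambda_H$, and $0<\Lambda_d(a)<\infty$. The fraction of networks with such a set tends to $1-e^{-\Lambda_d(a)}$.}

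(C) {\it Let $K$ be a state as in (B), and fix an $\ell^1$ neighborhood of it. There are $\mu_0,N_0,\sigma>0$, independent of $k$, with the following property. For $\mu<\mu_0$ and $N>N_0$, a lineage born close enough to $K$ stays in the neighborhood for $e^{\sigma N}$ divisions with probability at least $1-e^{-\sigma N}$.}

The mechanism is a competition between two requirements. A set whose members have $t$ catalysts each is found in the network only if $k\rho^t$ is not small. But $k\rho^t$ is also the number of outsiders that have all the catalysts of a given member, and these grow as fast as that member. Hence $k\rho^t$ must be of order one. The proof has to make this work for unequal degrees, arbitrary dynamics and growing sets.

We begin with three conditions that every recursive set satisfies. Let $A_S$ be the restriction of $A$ to $S$, and let $T_j\subset S$ be the set of catalysts of $j$ in $S$. For a vector $v$, write $v(T)=\sum_{i\in T}v_i$.

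(i) $A_S$ is invertible, and $v=A_S^{-1}{\bf 1}$ is positive.

(ii) The network on $S$ is strongly connected.

(iii) Every outsider with $\theta_j:=v(T_j)\ge1$ catalyzes some member of $S$.

The first two are counterparts of known conditions for permanence \cite{HS,StadlerSchuster}.

For (i), average $d\ln x_i/dt=f_i-\phi$ along an orbit in $K$. Since $\ln x_i$ is bounded, a limit point of the time averages gives a positive vector $v_i=c_i\overline{x_i}/\overline\phi$ with $A_Sv={\bf 1}$. Suppose that $\zeta^{\sf T}A_S=0$ with $\zeta\neq0$. Then $\sum_i\zeta_i=\zeta^{\sf T}A_Sv=0$, so $\sum_i\zeta_i\ln x_i$ is conserved when no outsider is present. This function has no critical point on the simplex, because $\zeta$ has entries of both signs. Arbitrarily near its maximizer on $K$ there are thus points where it is larger. Their orbits cannot converge to $K$, a contradiction.

For (ii), suppose that $D\ne S$ is a strongly connected component with no path to $S\setminus D$. A nonzero term of $\det A_S$ covers $S$ by cycles, so each member of $D$ has a catalyst in $D$. Take an orbit $x(t)$ in $K$, with growth rate $\phi(t)$, and solve $\dot\xi_j=\xi_j[f_j(\xi)-\phi(t)]$. Start from $\xi=(1+\delta)x$ on $D$ and $\xi=x$ elsewhere. After normalization and a change of time, $\xi$ is an orbit of Eq.~(\ref{rate}). Outside $D$ it stays equal to $x$, while $w=\min_{j\in D}\ln(\xi_j/x_j)$ grows at a rate at least $(e^w-1)\min_{i\in S}c_ix_i$. So $\xi$ becomes unbounded on $D$, and the fractions in $S\setminus D$ come arbitrarily close to zero, however small $\delta>0$ is. This contradicts stability.

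For (iii), let $\zeta^{\sf T}$ be the indicator vector of $T_j$ multiplied by $A_S^{-1}$, so that $\sum_i\zeta_i=\theta_j$. Then $W_j=\ln x_j-\sum_{i\in S}\zeta_i\ln x_i$ satisfies
\begin{equation}
\dot W_j=(\theta_j-1)\phi+O(\epsilon),
\label{W}
\end{equation}
where $\epsilon$ is the total fraction of outsiders. The last term vanishes if $j$ is the only outsider present and catalyzes nothing in $S$. In that case $\theta_j\ge1$ makes $W_j$ nondecreasing, whereas convergence to $K$ requires $W_j\to-\infty$. This proves (iii).

Next we bound the expected number $E_m$ of recursive sets with $m\le M$ species. Put
\[
u_t=k\rho^t,\qquad \kappa=(1-M/k)(1-2\rho)^M .
\]
Since $\gamma\le\alpha$, we have $M\rho\to0$ and $\kappa\to1$. Fix $S$ and a graph on it satisfying (i), and let
\[
F=\{T\subset S:\ v(T)\ge1\}.
\]
In both ensembles, a given outsider has $T_j=T$ and catalyzes nothing in $S$ with probability at least $\rho^{|T|}(1-2\rho)^m$. These events are disjoint for different $T$. They are independent for different outsiders, and independent of the graph on $S$. Condition (iii) therefore holds with probability at most $\exp(-\kappa\sum_{T\in F}u_{|T|})$.

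There are at most $k^m/m!$ choices of $S$, and a given graph on $S$ has probability at most $\prod_{j\in S}\rho^{|T_j|}$. Label $S$ as $1,\dots,m$. By choosing a nonzero term of the determinant, we can reorder the rows $T_j$ as $R_1,\dots,R_m$ with $i\in R_i$. Each such sequence comes from at most $m!$ graphs, and it determines $v$ and $F$. Hence
\begin{equation}
E_m\le\sum_{R_1,\dots,R_m}\ \prod_{i=1}^mu_{|R_i|}\ \exp\Big[-\kappa\sum_{T\in F}u_{|T|}\Big].
\label{master}
\end{equation}
The sum runs over linearly independent rows with $i\in R_i$ and $v>0$. In particular, the $R_i$ are distinct members of $F$. There are at most $m^{t-1}$ choices of $R_i$ with $t$ elements, so we introduce
\[
\eta=\sum_{t\ge1,\ t\neq1/\alpha}M^{t-1}u_te^{-\kappa u_t}.
\]
For $t<1/\alpha$, $u_t$ is a positive power of $k$ and the term tends to zero. The terms with $t\ge d+1$ add up to at most
\[
\frac{M^du_{d+1}}{1-M\rho}=\frac{b^{d+1}(M/k^\gamma)^d}{1-M\rho}.
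\]
Thus $\eta\to0$.

In case (A), keep only the sets $T=R_i$ in the exponent of Eq.~(\ref{master}). The sum then factorizes and gives $E_m\le\eta^m$. So $\sum_{m\le M}E_m\to0$, which proves (A).

In case (B), rows of size $d$ have weight $u_d=a$, and there are too many of them for this argument. We first show that large sets are nevertheless rare. Take $k$ so large that $\eta\le1$ and $\kappa\ge1/2$. Let $L$ be the number of $d$-element sets in $F$. In the exponent of Eq.~(\ref{master}) we keep these sets and the rows of other sizes. Put $B=2d/a$. The terms with $L>Bm\ln m$ contribute at most
\[
(am^{d-1}+1)^m\,m^{-dm}\le[(a+1)/m]^m .
\]

Now let $L\le Bm\ln m$, and put $h=d+\lceil\sqrt{2Bm\ln m}\,\rceil$, which is less than $m$ for large $m$. Call the $h$ species with the largest $v_i$ heavy and the others light. A $d$-element set in $F$ contains at most one light species. Otherwise two light members could be replaced by any two heavy species not already in it, giving at least $\binom{h-d+2}{2}>L$ such sets in $F$.

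List the $(d-1)$-element sets of heavy species by decreasing weight, breaking ties by a small perturbation of $v$. For $d=1$ the list holds only the empty set. The list is determined by a region of an arrangement of fewer than $m^{2d}$ hyperplanes in $\mathbb R^h$. Since $n$ hyperplanes create at most $(n+1)^h$ regions, there are at most $m^{2dh}$ lists for each of the at most $m^h$ heavy sets.

If $i$ is light and $|R_i|=d$, then $R_i=Q\cup\{i\}$, where $Q$ has some position $n_i$ in the list. Every earlier entry, joined with $i$, also belongs to $F$. Different light species give different sets, so $L\ge\sum_in_i$. With the heavy set and the list fixed, the sum in Eq.~(\ref{master}) is therefore bounded by a product over species. A heavy species contributes at most $am^{d-1}+1$, and a light one at most
\[
q=\eta+\sum_{n\ge1}ae^{-\kappa an}\ \longrightarrow\ \frac{a}{e^a-1}<1 .
\]
Altogether,
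\[
E_m\le\Big(\frac{a+1}{m}\Big)^m+\big[m^{2d+1}(am^{d-1}+1)\big]^h\,q^{m-h}.
\]
Since $h\ln m=o(m)$, there are $m_0$ and $\tau>0$ such that, for all large $k$,
\begin{equation}
E_m\le e^{-\tau m}\qquad(m_0\le m\le M).
\label{tail}
\end{equation}

It is therefore enough to treat sets of bounded size. For fixed $m$, the terms of Eq.~(\ref{master}) that contain a row of size other than $d$ sum to $O(\eta)$. So typically every member has exactly $d$ catalysts, and the graph belongs to ${\cal R}_d$. Then $v_i=1/d$ and $\theta_j=|T_j|/d$.

For each fixed $n$, the expected number of $n$-species sets that span more than $dn$ paths is $O(k^n\rho^{dn+1})=O(\rho)$. This has two consequences. First, an outsider with $d$ or more catalysts in $S$ would, by (iii), form such a dense set together with $S$. Typically there is thus no such outsider \cite{uniform}. Second, two distinct overlapping copies $S,S'$ of graphs in ${\cal R}_d$ also form a dense set. Indeed, if $S'\not\subset S$, strong connectivity gives a path from $S'\setminus S$ into $S\cap S'$, whose end has at least $d+1$ catalysts in the union.

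Conversely, suppose that $S$ spans $H\in{\cal R}_d$ and that every outsider has at most $d-1$ catalysts in $S$. We show that an attractor $K$ of $H$ remains one in the whole network. By the converse Lyapunov theorem \cite{Wilson}, the isolated system has a smooth function $V\ge0$ near $K$ that vanishes exactly on $K$ and has $\dot V<0$ elsewhere. Evaluate $V$ at $x_S/(1-\epsilon)$. The outsiders change its time derivative by $O(\epsilon)$. Near $K$, the sum $U=\sum_{j\notin S}e^{W_j}$ is comparable to $\epsilon$. Since $\theta_j\le1-1/d$, Eq.~(\ref{W}) gives $\dot U\le-{\rm const}\times\epsilon$. For a large constant $C$,
\begin{equation}
{\cal L}=V+CU
\label{lyap}
\end{equation}
is therefore a strict Lyapunov function for $K$, and $S$ is recursive.

It remains to count these sets. Let $Y_H$ be the number of induced copies of $H\in{\cal R}_d$ in which no outsider has $d$ or more catalysts. Consider ordered tuples of distinct such copies, of types $H_1,\dots,H_r$ and sizes $m_1,\dots,m_r$. Overlapping tuples contribute $O(\rho)$ to the expectation, by the density estimate. Disjoint tuples can be placed in $(1+o(1))\prod_lk^{m_l}/|{\rm Aut}\,H_l|$ ways. The required paths, and no others among these species, are present with probability $(1+o(1))\prod_l\rho^{dm_l}$. Each remaining species independently has $d$ or more catalysts in one of the copies with probability $(1+o(1))\rho^d\sum_l\binom{m_l}{d}$. Hence the joint factorial moments of the $Y_H$ tend to $\prod_l\lambda_{H_l}$, which implies convergence to independent Poisson variables \cite{JLR}. Equation (\ref{tail}) extends this to the total number and shows that $\Lambda_d<\infty$.

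To see that $\Lambda_d>0$, take $2d+1$ species on a ring, each catalyzing the next $d$. This graph has no mutual pair, and $A+A^{\sf T}$ is the all-ones matrix minus the identity. Every eigenvalue of $A$ on ${\bf 1}^\perp$ thus has real part $-1/2$. The uniform fixed point (for $c_i=1$) is linearly stable \cite{jacobian}, so the graph lies in ${\cal R}_d$. This completes the proof of (B).

For (C), note that ${\cal L}$ is a smooth function of finitely many variables. These are the $x_i$ with $i\in S$ and, for each $T\subset S$, the total fraction of outsiders with $T_j=T$. Since also $c_j\le1$, all the estimates for ${\cal L}$ are uniform in $k$. When the cell holds $\ell\ge N/2$ molecules, the next one is of species $j$ with probability $x_jf_j/\phi$, unless an error occurs. Each addition changes ${\cal L}$ by $O(1/N)$, with mean
\[
\big[\dot{\cal L}/\phi+O(\mu)+O(1/N)\big]/(\ell+1).
\]
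Choose $\beta>0$ so that $\{{\cal L}\le4\beta\}$ lies in the given neighborhood. For small $\mu$ and large $N$, the bracket is at most some $-\delta<0$ on $\beta\le{\cal L}\le3\beta$. Let $\delta'=\min(\beta,\delta)/10$. By Azuma's inequality, the martingale part of ${\cal L}$ stays within $\delta'$ during one generation. By Hoeffding's inequality for sampling without replacement \cite{Hoeffding}, division changes ${\cal L}$ by at most $\delta'$. Both statements hold except with a probability exponentially small in $N$.

Suppose that they hold for a cell born with ${\cal L}\le2\beta$. Then ${\cal L}$ stays below $3\beta$. If it remains above $\beta$ throughout the generation, it has fallen by at least $\delta/2-2\delta'>0$ at the next birth. Otherwise, counting from its last visit below $\beta$, it ends at most at $\beta+4\delta'$. In both cases the daughter is born with ${\cal L}\le2\beta$. A union bound over generations proves (C).

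We now turn to the dependence on the parameters. As $\rho$ increases through $k^{-1},k^{-1/2},k^{-1/3},\dots$, the limiting fraction of recursive networks is positive at each of these scales and zero at every power between them. The trend observed in Ref.~\cite{Kaneko}, with one optimal path rate, is thus replaced at large $k$ by an infinite sequence of windows. For fixed $\rho<1/2$, Eq.~(\ref{master}) also excludes recursive sets of size up to $M=\ln k/(2|\ln[\rho(1-2\rho)]|)$. Indeed, then $\kappa u_t\ge\sqrt k/2$ for $t\le M$, so $E_m\le(2^Mke^{-\sqrt k/2})^m$.

The first window can be evaluated in closed form. By (ii), the graphs in ${\cal R}_1$ are simple hypercycles. Every hypercycle is permanent \cite{SSW}, that is, it has a compact interior set attracting all interior orbits, and so it belongs to ${\cal R}_1$. Put $\omega=be^{-b}$. The cycle of length $m$ has $\lambda_H=\omega^m/m$. For $\rho=b/k$, the fraction of networks with a recursive set of at most $M=o(k)$ species therefore tends to
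\begin{equation}
1-(1-\omega)e^{\omega}.
\end{equation}
Its maximum, at $b=1$, is about $0.087$. If mutual pairs are forbidden, $e^\omega$ is replaced by $e^{\omega+\omega^2/2}$.

In every window, a linearly stable fixed point has at most $3d^2$ species. To prove this for $m\ge3$, remove the eigenvalue $d$ from the spectrum of $A_S$. The remaining eigenvalues $\chi$ have negative real parts \cite{jacobian} and sum to $-d$, so $\sum({\rm Re}\,\chi)^2<d^2$. Also $\sum\chi^2={\rm tr}A_S^2-d^2\ge-d^2$. Hence
\[
\sum|\chi|^2=2\sum({\rm Re}\,\chi)^2-\sum\chi^2<3d^2 .
\]
The $\chi$ are the roots of a monic integer polynomial, so $\prod|\chi|\ge1$. The inequality of arithmetic and geometric means gives $m-1<3d^2$, as claimed. There are at most $\binom{m-1}{d}^m=(1-d/m)^m\binom md^m$ labeled graphs of size $m$ in ${\cal R}_d$. Their total weight in Eq.~(\ref{lambda}) is thus at most $e^{-d}$ times a Poisson probability. So the linearly stable fixed points contribute at most $3d^2e^{-d}$ to $\Lambda_d(a)$, whatever the value of $a$.

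Without mutual pairs one also has $m\ge2d+1$, so for $d=2$ these states have between 5 and 12 species. The five-species ring contributes $a^5e^{-10a}/5$, which peaks at $k\rho^2=1/2$. Kaneko reported 5--12 species and an optimum near $\rho=0.05$ for $k=200$, where $k\rho^2=1/2$. The agreement may be accidental. That network size is far from the limit, and the ring's contribution is only about $4\times10^{-5}$.

Finally, we consider the fluctuations of a peripheral species $j$. This is an outsider with $r$ catalysts, $1\le r<d$, in a stationary state as in (B). Put $\theta=r/d$. Fix the network and start at the fixed point with no outsiders. Let $N\to\infty$ with $\nu=\mu N/(k-1)>0$ fixed, and then let the number of generations grow. The number $N_j$ just before division has the following limit law.

(I) With $w_0=1/(1-z)$ and $w_{n+1}=2+2^{1-\theta}(w_n-1)$,
\begin{equation}
\ln\langle z^{N_j}\rangle=-\nu\sum_{n\ge0}\int_0^{\ln2}\!\frac{e^{-s}\,ds}{1+e^{-\theta s}(w_n-1)} .
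\label{pgf}
\end{equation}
In particular, $\langle N_j\rangle=\nu/(1-\theta)$.

(II) The tail is exponential:
\begin{equation}
\limsup_{n\to\infty}P(N_j=n)^{1/n}=2-2^{1-r/d}<1 .
\label{decay}
\end{equation}
A log-normal law has no finite exponential moment, so this distribution is not log-normal.

To derive these, note that by (C) the composition stays within $o(1)$ of the fixed point for any fixed number of generations. There $f_j/\phi=\theta$. When the cell holds $\ell=Ne^{-s}$ molecules, the next one is of species $j$ with probability $(\theta N_j/\ell+\nu/N)(1+o(1))$. In the limit, each molecule of $j$ thus duplicates at rate $\theta$ per unit of $s$. New clones are founded at rate $\nu e^{-s}$, and each molecule is kept at division with probability $1/2$. As in the Lea--Coulson calculation \cite{Lea}, $N_j$ is a Poisson sum of independent clones.

Let $G$ be the generating function of a clone, and put $w=1/(1-G)$. Prefixing a growth interval $s$ maps $w$ to $1+e^{-\theta s}(w-1)$, and prefixing a division maps $w$ to $2w$. This gives the recursion for $w_n$. Integrating $G-1=-1/w$ over the founding times gives Eq.~(\ref{pgf}), and expanding at $z=1$ gives the mean.

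Put $g=2^{1-\theta}\in(1,2)$. The recursion has the repelling fixed point $w_*=-(2-g)/(g-1)$, which corresponds to $z_*=1/(2-g)$. For $1<z<z_*$, the $w_n$ tend geometrically to $-\infty$, all denominators in Eq.~(\ref{pgf}) are negative, and the sum converges. For $z>z_*$, the $w_n$ become positive. Then $z$ lies beyond the pole of the generating function of old clones, and $\langle z^{N_j}\rangle=\infty$. The radius of convergence is therefore $z_*$, which proves (II).

To sum up, in a large random catalytic network with a power-law path rate, recursive production by a small set of species requires $k\rho^d$ to be of order one for an integer $d$. The sets that achieve it give each member exactly $d$ catalysts and follow a Poisson law. They are inherited for exponentially many divisions at an error rate that need not decrease with $k$.

Two kinds of states lie outside this classification. The first are those with of order $k^\gamma$ species or more. If stationary, they are at best weakly stable, since one of their modes needs of order $m$ generations or longer to relax \cite{jacobian}. The second are states that are not attractors at $\mu=0$ and are held in place by the flux of errors itself. These may matter at the error rates simulated in Ref.~\cite{Kaneko}, and (I) and (II) do not exclude nearly log-normal fluctuations in them. Their classification, and the statistics of switching and itinerancy, remain open.

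\begin{thebibliography}{99}
\bibitem{jacobian} At a fixed point $x$, the Jacobian of Eq.~(\ref{rate}) on $S$ is ${\rm diag}(x)A_S\,{\rm diag}(c)$ minus a rank-one matrix with range along $x$. The first matrix has the eigenvector $x$, with eigenvalue $\phi$, and is similar to $\phi A_S\,{\rm diag}(v)$. The eigenvalues within the simplex are therefore those of $\phi A_S\,{\rm diag}(v)$ with one copy of $\phi$ removed. They sum to $-\phi$, since the trace is zero, so one has real part at least $-\phi/(m-1)$. A generation lasts $(\ln2)/\phi$.
\end{thebibliography}

\end{document}
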